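# On twists along short geodesics and finite parts of the Laplace spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buser and Courtois proved that two closed hyperbolic surfaces of genus $g$ and injectivity radius at least $\epsilon$ are isospectral as soon as their first $m(g,\epsilon)$ eigenvalues agree. They conjectured that the dependence on $\epsilon$ can be removed. We show that this fails in every genus: $m(g,\epsilon)$ grows at least like $g\log(1/\epsilon)$ as $\epsilon\to0$. We also give exponentially large families, and pairs of different genera, that share arbitrarily many initial eigenvalues.

*AMS Mathematics Subject Classification:* 58J53; 58J50; 30F60.

*Keywords:* hyperbolic surface, Laplace spectrum, length spectrum, isospectrality, collar, Fenchel–Nielsen twist.

**Contents.** 1. Introduction. 2. The Laplace spectrum and the length spectrum. 3. Eigenfunctions on surfaces with wide collars. 4. Failure of the conjecture in every genus. 5. Further examples.

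## 1. Introduction

This paper is about the number of eigenvalues needed to determine the whole spectrum of a hyperbolic surface. Closed surfaces are always connected and orientable. For a closed hyperbolic surface $X$, we write
$$0=\lambda_0(X)<\lambda_1(X)\le\lambda_2(X)\le\cdots$$
for the eigenvalues of the Laplacian, repeated according to multiplicity. Two surfaces are *isospectral* if these sequences coincide.

Buser and Courtois [BC] proved the following (see also [Bu, §14.10]). For every $g\ge2$ and $\epsilon>0$ there is an integer $m$ such that two closed hyperbolic surfaces $X,Y$ of genus $g$ and injectivity radius at least $\epsilon$ are isospectral whenever $\lambda_k(X)=\lambda_k(Y)$ for all $k\le m$. We denote the least such integer by $m(g,\epsilon)$. Their proof rests on analyticity and on the compactness of the thick part of moduli space. They conjectured that $m$ can be chosen to depend on $g$ alone. To our knowledge, this was not decided in any genus.

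We prove that the conjecture is false for every $g\ge2$. More precisely (Theorem 4.5),
$$m(g,\epsilon)\ \ge\ (2g-2)\left\lfloor \frac17\log\frac1{2\epsilon}\right\rfloor\qquad\text{for }0<\epsilon\le\tfrac14 .$$

Our starting point is a device that Alessandrini, Liu, Papadopoulos and Su use to compare Teichmüller spaces of surfaces of infinite type [ALPS, §§3 and 5], following [LSW] and [LP]. A twist along a short geodesic is almost invisible to the length spectrum metric, because every curve that detects it has to cross a wide collar.

We transfer this from curves to eigenfunctions. A twist acts only on the part of a function that oscillates around the collar, and such oscillation costs energy. We construct surfaces that are almost filled by collars and that have an isometry rotating each collar by half a turn. On them, every eigenfunction with eigenvalue at most $1/2$ is invariant under this isometry, and a half-twist leaves all these eigenvalues *exactly* unchanged. Since $1/2>1/4$, their number tends to infinity with the width of the collars. A long closed geodesic still detects the twist.

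Several ingredients are classical. Wide collars produce many eigenvalues near $1/4$ [Bu, Chapter 8]. The separation of the constant Fourier mode from the others is standard in the study of degenerating surfaces [W], and a similar mechanism appears in Bär's work on the Dirac operator [Bä]. The comparison of two covers of one orbifold is the basis of Sunada's method [S].

There is also a large literature on the new eigenvalues of covers. For example, a random cover of large degree has none below $3/16-\delta$ with high probability [MNP], while on some surfaces every double cover has a new small eigenvalue [HP]. Our argument needs a lower bound strictly above $1/4$ that is uniform under pinching. We prove it directly in §3.

In §5 we use the same estimate for triple covers. For every $p\ge2$ and every $N$, we obtain $3^p$ pairwise non-isospectral surfaces of genus $3p-2$ that all share their first $N$ eigenvalues with one surface of genus $p$ (Theorem 5.2).

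## 2. The Laplace spectrum and the length spectrum

We collect here the known facts that we use. They can all be found in [Bu].

The *length spectrum* of $X$ is the multiset of lengths of its primitive unoriented closed geodesics. By *Huber's theorem*, two closed hyperbolic surfaces are isospectral if and only if they have the same length spectrum [Bu, §9.2]. The length of each closed geodesic is a real-analytic function on Teichmüller space, and each $\lambda_k$ is a continuous function.

Let $C$ be a simple closed geodesic of length $\ell$. In Fermi coordinates about $C$ the metric is
$$dr^2+\ell^2\cosh^2 r\,dt^2,\qquad t\in\mathbb R/\mathbb Z .$$
The *collar of half-width $a$* is the region $|r|<a$. Its *circles* are the curves on which $r$ is constant. Its *rotations* are the maps $(r,t)\mapsto(r,t+\theta)$.

We use the *Collar Lemma* in the following form [Bu, Chapter 4]. Primitive closed geodesics of length at most $1$ are simple and pairwise disjoint. If each of them is given the collar of half-width
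$$w(\ell)=\operatorname{arcsinh}\frac1{\sinh(\ell/2)},$$
where $\ell$ is its length, then these collars are embedded and pairwise disjoint.

A *trirectangle* is a geodesic quadrilateral with three right angles and an acute angle $\varphi$. Let $s$ and $a$ be the lengths of the two sides that do not contain the acute vertex, and call the first of them the base. Let $R$ be the length of the side opposite to the side of length $a$. Then $R$ is the largest distance from a point of the trirectangle to the base, and [Bu, §2.3]
$$\sinh s\,\sinh a=\cos\varphi,\qquad \cosh a=\cosh R\,\sin\varphi. \tag{1}$$
The second formula says that $\int_a^R\tanh r\,dr=\log(1/\sin\varphi)$. Therefore
$$R-a\le\frac{\log(1/\sin\varphi)}{\tanh a}. \tag{2}$$

Finally, a right-angled pentagon with a side of length $s$ and adjacent sides of lengths $a,a'$ exists exactly when
$$\coth a\,\coth a'=\cosh s, \tag{3}$$
and it depends continuously on these lengths.

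## 3. Eigenfunctions on surfaces with wide collars

In this section, $X$ is a closed hyperbolic surface and $\mathcal C$ is a non-empty union of disjoint simple closed geodesics on $X$.

**Definition 3.1.** We say that $\mathcal C$ is *admissible*, with constants $a>2$ and $0<b\le0.36$, if the following conditions hold.

1. The collars of half-width $a$ about the components of $\mathcal C$ are embedded and pairwise disjoint.
2. Every point of $X$ is at distance less than $a+b$ from $\mathcal C$.
3. The length $\ell$ of each component of $\mathcal C$ satisfies
$$\Big(\frac{2\pi}{\ell\cosh a}\Big)^2>\frac12+\frac32b+b^2 .$$

In the three lemmas below, $\mathcal C$ is admissible, and "the collars" are those of Condition 1.

**Lemma 3.2.** *Let $u\not\equiv0$ be a smooth real function on $X$ whose mean on every circle of every collar is zero. Then*
$$\int_X|\nabla u|^2>\frac12\int_Xu^2 .$$

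*Proof.* Fix a component of $\mathcal C$, of length $\ell$, and one of its two sides. Let $h(t)$ be the largest $r$ such that the perpendicular segment of length $r$ issuing from the point $t$ on that side is a shortest path from its endpoint to $\mathcal C$. Conditions 1 and 2 give $a\le h(t)\le a+b$.

As the component and the side vary, the regions $\Omega=\{0<r<h(t)\}$ embed disjointly in $X$. They cover the complement of $\mathcal C$ and its cut locus, which is a set of full measure.

Put $c(r)=\ell\cosh r$, so that the area element is $c\,dr\,dt$. For $r<a$, the whole circle at distance $r$ lies in $\Omega$, and Wirtinger's inequality gives $\int_0^1u_t^2\,dt\ge4\pi^2\int_0^1u^2\,dt$. Hence
$$\int_\Omega|\nabla u|^2\ge\int_0^1\!\!\int_0^{h(t)}(u_r^2+Vu^2)\,c\,dr\,dt, \tag{4}$$
where $V(r)=(2\pi/(\ell\cosh a))^2$ for $r<a$ and $V(r)=0$ for $r\ge a$.

We use the radial derivative to control $u$ outside the collar. Define a continuous function $\psi:[0,a+b]\to[0,b]$ by
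$$\psi(r)=\frac{br}{a}\quad(r\le a),\qquad\psi(r)=a+b-r\quad(r\ge a).$$
Completing the square, as in the usual proof of Hardy's inequality, we have for $r\ne a$
$$u_r^2c=(u_r-\psi u)^2c+(\psi cu^2)_r-(\psi'+\psi\tanh r+\psi^2)u^2c .$$
The first term on the right is non-negative. The second has non-negative integral over $[0,h(t)]$, because $\psi(0)=0$ and $\psi(h(t))\ge0$. Thus (4) gives
$$\int_\Omega|\nabla u|^2\ge\int_\Omega Wu^2,\qquad W=V-\psi'-\psi\tanh r-\psi^2 .$$

For $r<a$ we have $\psi'<b/2$, so Condition 3 gives $W\ge V-\frac32b-b^2>\frac12$. For $r>a$ we have $\psi'=-1$, so $W\ge1-b-b^2\ge0.5104$. Summing over the regions $\Omega$ proves the lemma. ∎

**Lemma 3.3.** *Let $\rho$ be an isometry of $X$ that restricts to a rotation of each collar. Then every eigenfunction with eigenvalue at most $1/2$ is $\rho$-invariant.*

*Proof.* Let $f$ be a real eigenfunction with eigenvalue $\lambda\le1/2$, and put $u=f-f\circ\rho$. Then $u$ lies in the same eigenspace, so $\int|\nabla u|^2=\lambda\int u^2$. Its mean on every circle of every collar is zero. By Lemma 3.2, $u\equiv0$. ∎

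**Lemma 3.4.** *If $\mathcal C$ has $n$ components, then $X$ has at least $2n\lfloor(a-2)/7\rfloor$ eigenvalues in $[0,1/2)$.*

*Proof.* On one side of a collar, consider functions $u=v(r)/\sqrt{\cosh r}$ with $v$ supported in $[2,a]$. Integration by parts gives
$$\frac{\int|\nabla u|^2}{\int u^2}=\frac{\int_2^a\Big(v'^2+\big(\frac14+\frac1{4\cosh^2r}\big)v^2\Big)\,dr}{\int_2^av^2\,dr}.$$
Let $v$ range over the span of the functions $\sin\big(j\pi(r-2)/(a-2)\big)$ on $[2,a]$, with $1\le j\le(a-2)/7$. The quotient is then at most
$$\frac{\pi^2}{49}+\frac14+\frac1{4\cosh^22}<0.48 .$$
The $2n$ half-collars are disjoint, so the min-max principle gives the result. ∎

## 4. Failure of the conjecture in every genus

Throughout this section we fix $g\ge2$ and $0<\ell\le1/2$. We build two surfaces from copies of a single pentagon.

**Lemma 4.1.** *There is a right-angled pentagon with a base of length $\ell/4$ and adjacent sides of lengths $a<a'$ such that*
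$$a>\log\frac{10}{\ell},\qquad(\ell\cosh a)^2<33, \tag{5}$$
*and such that all its points are at distance less than $a+0.36$ from the base.*

*Proof.* Take the trirectangle with $s=\ell/8$ and $\varphi=\pi/4$, and double it along the side of length $R$. This gives a right-angled pentagon with base $\ell/4$ and with $a=a'$. By (1),
$$e^a>2\sinh a=\frac{\sqrt2}{\sinh(\ell/8)}>\frac{11}\ell,\qquad(\ell\cosh a)^2=\ell^2+\frac{\ell^2}{2\sinh^2(\ell/8)}<\ell^2+32 .$$
In particular $a>3$, and (2) gives $R-a\le(\log\sqrt2)/\tanh3<0.35$.

All these inequalities are strict. They persist when we decrease $a$ slightly and increase $a'$ so as to preserve (3). ∎

**The annulus $A$.** In Fermi coordinates along its base, the pentagon is
$$\{0\le t\le1/4,\ 0\le r\le h(t)\},\qquad h(0)=a,\quad h(1/4)=a' .$$
The sides $t=0$ and $t=1/4$ are the common perpendiculars between the base and the two upper sides. Hence $h\ge a$, with equality only at $t=0$.

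Extend $h$ to $\mathbb R/\mathbb Z$ by the rules $h(-t)=h(t)=h(t+\frac12)$, and set
$$A=\{(r,t):t\in\mathbb R/\mathbb Z,\ 0\le r\le h(t)\}.$$
This annulus consists of four pentagons and has area $2\pi$. Its inner boundary is a closed geodesic of length $\ell$. Its outer boundary consists of four geodesic sides $e_k$, $k\in\mathbb Z/4$, which meet at right angles. The midpoint of $e_k$ is at $t=k/4$. We shall use the following property:

> $(*)$ A path in $A$ joining the two boundary components has length at least $a$. Equality holds only for the radial segments $t=0$ and $t=1/2$.

**The block $T$.** Take two copies $A^-$ and $A^+$ of $A$. For each $k$, glue the side $e_k$ of $A^-$ to the side $e_k$ of $A^+$ by the isometry $t\mapsto k/2-t$. These maps reverse the boundary orientations, so the resulting surface $T$ is oriented.

Let $v_k$ be the corner between $e_k$ and $e_{k+1}$. The corners are identified in two classes,
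$$\{v_0^-,v_1^+,v_2^-,v_3^+\}\quad\text{and}\quad\{v_0^+,v_1^-,v_2^+,v_3^-\}.$$
Each class has total angle $2\pi$. Thus $T$ is a smooth hyperbolic surface of area $4\pi$ with two geodesic boundary components of length $\ell$. It is a torus with two holes.

**The surfaces $X$ and $Y$.** Take copies $T_n=A_n^-\cup A_n^+$ of $T$, for $n\in\mathbb Z$. Glue the inner boundary of $A_n^+$ to that of $A_{n+1}^-$ by $t\mapsto-t$. This gives an oriented hyperbolic surface $M$ of infinite type. We call the closed geodesics along which consecutive blocks are glued, and their images in quotients of $M$, the *cores*.

The map $t\mapsto t+1/2$, applied in every annulus, respects all the gluings. It defines an orientation-preserving isometric involution $\iota$ of $M$. This involution commutes with the shift $\sigma$ that sends each $T_n$ identically onto $T_{n+g-1}$. We set
$$X=M/\langle\sigma\rangle,\qquad Y=M/\langle\sigma\iota\rangle .$$
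Both are closed hyperbolic surfaces of area $4\pi(g-1)$, hence of genus $g$, and each has $g-1$ cores. One passes from $X$ to $Y$ by a twist of length $\ell/2$ along one core.

**Lemma 4.2.** *The surfaces $X$ and $Y$ have the same eigenvalues in $[0,1/2]$, with the same multiplicities. The number of these eigenvalues is at least $(2g-2)\lfloor\frac17\log\frac1\ell\rfloor$.*

*Proof.* On each surface, the union of the cores is admissible, with constants $a$ and $b=0.36$. Indeed, Condition 1 holds because $h\ge a$, and Condition 2 holds by Lemma 4.1. For Condition 3, (5) gives
$$\Big(\frac{2\pi}{\ell\cosh a}\Big)^2>\frac{4\pi^2}{33}>1.19>1.1696=\frac12+\frac32b+b^2 .$$

The involution $\iota$ descends to $X$ and to $Y$, and it rotates each collar. Let $\lambda\le1/2$. By Lemma 3.3, the $\lambda$-eigenspace of $X$ is the space of smooth solutions of $\Delta f=\lambda f$ on $M$ that are invariant under the group $\langle\sigma,\iota\rangle$. The same holds for $Y$ with the group $\langle\sigma\iota,\iota\rangle$. These two groups are equal, which proves the first assertion.

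The second assertion follows from Lemma 3.4, since $a-2>\log(1/\ell)$ by (5). ∎

**Lemma 4.3.** *Let $L=2(g-1)a$. The length spectra of $X$ and $Y$ agree below $L$. The multiplicity of $L$ on $X$ exceeds its multiplicity on $Y$ by two.*

*Proof.* Let $\tau$ be $\sigma$ or $\sigma\iota$. We divide the primitive closed geodesics of $M/\langle\tau\rangle$ into two classes.

The first class consists of those that lift to closed geodesics of $M$. They correspond bijectively, with the same lengths, to the $\langle\tau\rangle$-orbits of primitive closed geodesics of $M$. For a closed geodesic $\gamma$ of $M$, let $n(\gamma)$ be the least $n$ such that $\gamma$ meets $T_n$. Each orbit has exactly one member with $0\le n(\gamma)\le g-2$. This set of representatives does not depend on the choice of $\tau$. So the first class makes the same contribution to both length spectra.

A geodesic in the second class lifts to a geodesic line whose stabilizer is generated by some $\tau^j$ with $j\ge1$. Choose a point $x$ where this line meets a core. The segment from $x$ to $\tau^jx$ crosses each of $2j(g-1)$ annuli $A_n^\pm$ from one boundary component to the other. By $(*)$, its length is at least $jL$.

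If this length equals $L$, then $j=1$ and the segment is a concatenation of radial segments $t=0$ or $t=1/2$. By the gluing rules, these radial segments fit together into two disjoint geodesic lines of $M$,
$$\beta_0=\{t=0\}\quad\text{and}\quad\beta_1=\{t=1/2\}.$$
The shift $\sigma$ translates each of these lines along itself by $L$, whereas $\sigma\iota$ exchanges them. The second class therefore contains exactly two geodesics of length $L$ on $X$, and none on $Y$. ∎

**Lemma 4.4.** *The surfaces $X$ and $Y$ have injectivity radius $\ell/2$.*

*Proof.* The cores have length $\ell$. Suppose that there were a shorter closed geodesic. By the Collar Lemma, its distance to the cores would be at least $2w(\ell)$. Since $\ell\le1/2$,
$$e^{2w(\ell)}>\frac4{\sinh^2(\ell/2)}>\frac{15}{\ell^2}\ge\frac{30}\ell .$$
But every point is within $a+0.36$ of a core, and (5) gives
$$e^{a+0.36}<\frac{2\sqrt{33}\,e^{0.36}}\ell<\frac{17}\ell .$$
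This is a contradiction. ∎

**Theorem 4.5.** *Let $g\ge2$ and $0<\epsilon\le1/4$, and put*
$$N=(2g-2)\left\lfloor\frac17\log\frac1{2\epsilon}\right\rfloor .$$
*There exist closed hyperbolic surfaces $X$ and $Y$ of genus $g$ and injectivity radius $\epsilon$ such that:*

1. *$\lambda_k(X)=\lambda_k(Y)$ for all $k<N$;*
2. *their length spectra agree up to length $(2g-2)\log(5/\epsilon)$;*
3. *they are not isospectral.*

*In particular, $m(g,\epsilon)\ge N$, and the conjecture of Buser and Courtois is false in every genus.*

*Proof.* Carry out the construction with $\ell=2\epsilon$. The injectivity radius is given by Lemma 4.4. Assertion 1 follows from Lemma 4.2, and Assertion 2 from Lemma 4.3 and (5). By Lemma 4.3, the two length spectra are different, so Huber's theorem gives Assertion 3. ∎

**Remarks 4.6.**

1) The surfaces $X$ and $Y$ are also close in the length spectrum metric, by the argument of [ALPS]. A geodesic that crosses the twisted core $i$ times has length at least $2ai$ on both surfaces, and the twist changes this length by at most $i\ell/2$. Their distance is therefore at most $\frac12\log\big(1+\frac{\ell}{4a}\big)$.

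2) The examples come in large families. Both surfaces are double covers of the orbifold $M/\langle\sigma,\iota\rangle$, a torus with $2g-2$ cone points of order two. Under a small deformation of this orbifold, the cores of both covers remain admissible, with a slightly smaller constant $a$. The covers remain non-isospectral by continuity of the eigenvalues. For every $N$, we thus obtain a family of non-isospectral pairs that share their first $N$ eigenvalues and depend on $4g-4$ real parameters.

**Question 4.7.** We have no upper bound for $m(g,\epsilon)$ to match Theorem 4.5. Is there a number $\Lambda(g)$ such that two closed hyperbolic surfaces of genus $g$ with the same eigenvalues in $[0,\Lambda(g)]$ are isospectral? Our examples show only that such a number must exceed $1/2$.

## 5. Further examples

We now show that many surfaces, not all of the same genus, can share a long initial part of the spectrum.

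Fix $p\ge2$ and $0<\ell\le1/2$. On a closed oriented surface $S$ of genus $p$, choose a pants decomposition whose pairs of pants are coloured black and white, with every curve lying between the two colours. To obtain one, glue $2p-2$ pairs of pants in a cycle with alternating colours. Then glue the remaining boundary component of each black one to that of its successor. Orient each curve of the decomposition as part of the boundary of its black pair of pants.

Let $\mathcal H$ be the set of linear forms $\chi:H_1(S;\mathbb Z/3)\to\mathbb Z/3$ that take the value $1$ on all of these curves. The curves span a subspace of dimension $p$. The relations among them are generated by the boundaries of the pairs of pants, and they are respected because $1+1+1=0$. Hence $\mathcal H$ has $3^p$ elements, and no two of them are proportional.

For a hyperbolic structure $Z$ on $S$ and $\chi\in\mathcal H$, let $Z_\chi$ be the associated cyclic triple cover. It is connected and has genus $3p-2$. Each curve of the decomposition has connected preimage, and the deck transformations rotate the collar about this preimage. Let $\mathcal C_\chi$ be the union of these $3p-3$ preimages.

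**Lemma 5.1.** *There is a non-empty open subset $U$ of the Teichmüller space of $S$ such that, for all $Z\in U$ and $\chi\in\mathcal H$, the system $\mathcal C_\chi$ is admissible with $a>\log(10/\ell)$ and $b=0.15$.*

*Proof.* First give all the curves of the decomposition length $\ell/3$, with arbitrary twists. The components of $\mathcal C_\chi$ then have length $\ell$. Each pair of pants consists of two right-angled hexagons. The axes of symmetry divide each hexagon into six trirectangles with $\varphi=\pi/3$, whose bases have length $\ell/12$ and lie on the curves of the decomposition.

Let $a$ and $R$ be given by (1). Then Condition 1 of Definition 3.1 holds, and every point is within $R$ of $\mathcal C_\chi$. By (1) and (2),
$$e^a>\frac1{\sinh(\ell/12)}>\frac{11}\ell,\qquad R-a\le\frac{\log(2/\sqrt3)}{\tanh3}<0.15,\qquad(\ell\cosh a)^2<\ell^2+36 .$$
This gives Condition 2. Condition 3 follows from
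$$\frac{4\pi^2}{37}>1>\frac12+\frac32b+b^2 .$$
After a slight decrease of $a$, all three conditions hold for every nearby structure $Z$. ∎

**Theorem 5.2.** *For every $p\ge2$ and every $N$, there is a non-empty open subset $U$ of the Teichmüller space of genus $p$ such that, for each $Z\in U$, the $3^p$ surfaces $Z_\chi$ of genus $3p-2$ satisfy*
$$\lambda_k(Z_\chi)=\lambda_k(Z)\qquad\text{for all }k\le N .$$
*For $Z$ outside a meagre subset of $U$, these $3^p$ surfaces are pairwise non-isospectral.*

*Proof.* Choose $\ell$ such that $(6p-6)\lfloor\frac17\log\frac1\ell\rfloor>N$, and take $U$ from Lemma 5.1. By Lemma 3.3, every eigenfunction of $Z_\chi$ with eigenvalue at most $1/2$ is invariant under the deck group, so it is lifted from $Z$. Conversely, every eigenfunction of $Z$ lifts to $Z_\chi$. The two spectra therefore agree in $[0,1/2]$. By Lemma 3.4, this interval contains more than $N$ eigenvalues. This proves the first assertion.

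For the second, let $\gamma$ be an essential simple closed curve on $S$. Include it in a pants decomposition, give it length $1/2$, and give the other curves length $1$. By the Collar Lemma, $\gamma$ is then the unique shortest closed geodesic. So its length function on Teichmüller space differs from that of every other unoriented closed curve, primitive or not. These functions are analytic and countable in number. Hence, for $Z$ outside a meagre set, no simple closed geodesic of $Z$ has the same length as another closed geodesic, primitive or not.

Fix such a $Z$, and let $\gamma$ be simple. A closed geodesic of $Z_\chi$ whose length equals that of $\gamma$ must project to $\gamma$ with degree one. Such a geodesic exists if and only if $\chi(\gamma)=0$.

Now let $\chi\ne\chi'$ belong to $\mathcal H$. They are not proportional, so some class in $H_1(S;\mathbb Z/3)$ lies in $\ker\chi$ but not in $\ker\chi'$. Lift it to an integral class with coordinates in $\{0,\pm1\}$. This class is primitive, so it is represented by a simple closed curve $\gamma$. The length of $\gamma$ occurs in the length spectrum of $Z_\chi$ and not in that of $Z_{\chi'}$. By Huber's theorem, the two surfaces are not isospectral. ∎

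**Remark 5.3.** The whole spectrum determines the genus, by Weyl's law. The case $p=2$ of Theorem 5.2 shows that no fixed number of initial eigenvalues distinguishes genus two from genus four.
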